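# A dimension bound for integrable Laurent recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The octahedron and cube recurrences evolve on a plane lattice, produce Laurent polynomials with positive coefficients, and have quadratic degree growth in every torus. We prove that they have no analog in higher dimensions: a connected $\mathbb Z^m$-periodic exchange recurrence with these two properties has $m\le 2$. The number of unknown functions and the shape of the exchange polynomials are arbitrary.

## 1. Introduction

The values of the cube recurrence [Pr] are Laurent polynomials [FZ] with positive coefficients [CS], and so are those of the octahedron recurrence [Sp]. Galashin [Ga] proved that the cube recurrence is periodic in a triangle, is linearly recurrent in a cylinder, and has quadratic degree growth in a torus. The universal covers of these domains have zero, one and two unbounded directions. The same three cases organize the work of Galashin and Pylyavskyy on bipartite $T$-systems [GP].

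Does this list have a fourth entry? The multidimensional cube recurrence [HS] does not provide one, since it is overdetermined and its initial data are two-dimensional. Kamiya, Kanki, Mase, Okubo and Tokihiro [KKMOT] constructed Laurent recurrences in every dimension, but their degrees grow exponentially, so they fail the entropy test for integrability [BV]. Classifications of integrable lattice equations such as [ABS, TW] fix the form of the equation in advance.

We show that there is no fourth entry. The proof plays the convexity that comes from Laurent positivity against a resonance of four waves.

Using resonant amplitudes as obstructions to integrability is an idea of Zakharov and Schulman [ZS]. The closest result we know is the theorem of Ferapontov, Kruglikov and Novikov [FKN] that integrable differential equations $F(\nabla^2u)=0$ in four dimensions are of Monge–Ampère type. Lemma 5.1 is in the same spirit, and the limit taken in its proof is borrowed from soft-particle arguments in scattering theory. Section 3 adapts standard constructions for Markov decision processes [Pu].

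## 2. Main results

### 2.1. Exchange recurrences

Let $\mathbb Z^m$ act freely on a nonempty set $V$ with finitely many orbits. Attach to each $x\in V$ a *phase* $\epsilon_x\in[0,1)$ and a nonzero polynomial $P_x$ with positive real coefficients, in variables indexed by vertices $y$ with $\epsilon_y\ne\epsilon_x$. These data are required to be $\mathbb Z^m$-invariant. A *site* is a pair $a=(x,t)$ with $t\in\epsilon_x+\mathbb Z$, and we write $a'=(x,t+1)$.

**Definition 2.1.** The associated *exchange recurrence* is
$$f(a')f(a)=P_x\big(f(y,t_y)\big),\qquad t<t_y<t+1 .$$
Its *initial values* are the values at the sites with $0\le t<1$. Draw an arrow $x\to y$ if $y$ occurs in $P_x$. The recurrence is *connected* if the resulting digraph on $V$ is strongly connected.

### 2.2. Recurrences in a torus

Let $\Gamma\subset\mathbb Z^m$ have finite index. Given a Laurent polynomial in the initial values, identify $\Gamma$-equivalent variables, and let $\deg_\Gamma$ be the largest $\ell^1$-norm of an exponent vector.

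**Definition 2.2.** An exchange recurrence is *admissible* if:

1. every $f(a)$ is a Laurent polynomial in the initial values with nonnegative coefficients;
2. for every $\Gamma$, we have $\deg_\Gamma f(x,t)=O(t^2)$ as $|t|\to\infty$, with a constant that may depend on $\Gamma$.

**Theorem 2.3.** *A connected admissible exchange recurrence has $m\le2$.*

For cluster algebras, condition (1) is automatic.

**Corollary 2.4.** *Let $\mathbb Z^m$, $m\geq3$, act freely with finitely many orbits on a connected locally finite quiver. Suppose that the vertices are partitioned into invariant sets $V_1,\dots,V_p$, that mutating at these sets in turn restores the quiver, and that each $V_i$ spans no arrows when it is mutated. Then in some torus the degrees of the resulting cluster variables are not $O(t^2)$.*

*Proof.* The exchange relations form an exchange recurrence. Each value depends on finitely many mutations, so (1) holds by [LS].

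It remains to check connectedness. Let $I\subset V$ be closed under the arrows of Definition 2.1. When $x\in I$ is mutated, it has no quiver neighbor outside $I$. It could acquire one only through a mutation at a neighbor in $I$, and that neighbor has none at the time of its mutation. By periodicity $x$ never has one. Hence $I=\emptyset$ or $I=V$. ∎

The first half of the proof of Theorem 2.3 applies in every dimension. A closed walk in $V/\mathbb Z^m$ has a *displacement* in $\mathbb Z^m$. Call a recurrence *spanning* if $V/\mathbb Z^m$ is strongly connected and every nonzero linear form on $\mathbb R^m$ is positive on some displacement. Connected recurrences are spanning.

The group $\Lambda=\mathbb Z^m\times\mathbb Z$ acts on sites, and *periodic* will mean $\Lambda$-invariant. A recurrence is of *Hirota type* if there are a periodic function $r>0$ and a $\Lambda$-equivariant map $X$ from the sites to $\mathbb R^{m+1}$ such that $f\mapsto e^{r\,\ell(X)}f$ preserves the weight of every term of the recurrence relative to $f(a)f(a')$, for every affine function $\ell$.

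**Theorem 2.5.** *Let $m\ge1$. From any admissible spanning recurrence one can delete vertices and monomials so as to obtain an admissible spanning recurrence of Hirota type.*

### 2.3. Examples

The cube recurrence is an exchange recurrence with $m=2$ and phases $0,\frac13,\frac23$. It is admissible by [CS, Ga], so Theorem 2.3 is sharp. A stack of independent copies shows that connectedness is needed. The recurrence $f(a')f(a)=1+\prod_{y\sim x}f(y,t_y)$ on the cubic lattice satisfies (1) by [LS], so (2) is needed as well.

**Remark 2.6.** We prove that the degrees exceed quadratic growth, not that they grow exponentially. Mutation sequences that update a vertex several times per period are outside Definition 2.1.

## 3. Reduction to Hirota type

Throughout this section, $m\ge1$ and the recurrence is admissible and spanning.

### 3.1. Background and notation

For a monomial $\mu$ of $P_x$ with coefficient $c_\mu$ and a function $u$ on sites, put
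$$Y_\mu(u)(a)=\sum_y\mu_y\,u(y,t_y)-u(a)-u(a').$$
We call $u$:

- a *real solution* if $\sum_\mu c_\mu e^{Y_\mu(u)}=1$, that is, if $e^u$ solves the recurrence;
- a *tropical solution* if $\max_\mu Y_\mu(u)=0$;
- a *gauge* if $Y(u)=0$.

A monomial is *tight* for $u$ if $Y_\mu(u)=0$. Hirota type means that $r$ and the coordinates of $rX$ are gauges.

By (1), the value $u(a)$ of a real solution is a convex function of the initial values. For a tropical solution it is the support function of the Newton polytope of $f(a)$. By (2), both are $O(t^2)$-Lipschitz on $\Gamma$-invariant data.

Three operations preserve admissibility.

- *Restriction* to an invariant set of vertices that is closed under arrows.
- *Passing to a face.* Given a tropical solution whose set of tight monomials is periodic, delete the other monomials. This replaces each $f(a)$ by an initial form.
- *Twisting* by a function $g$ with $Y(g)$ periodic. This is the substitution $f\mapsto e^gf$, which replaces $c_\mu$ by $c_\mu e^{Y_\mu(g)}$.

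A *weighting* $\pi$ is a periodic choice of probability distributions on the monomials of each $P_x$. Write $\mathbb E$ for the $\pi$-average, and set $L_\pi u=-\mathbb E\,Y(u)$.

Fix an equivariant map $X^0$ from the sites to $\mathbb R^{m+1}$ with last coordinate $t$. We write covectors as $p=(k,\theta)$, identify $k$ with $(k,0)$, and put $dt=(0,1)$. On functions $\varphi_xe^{p\cdot X^0}$ with $\varphi$ periodic, $L_\pi$ acts as
$$e^{\theta/2}\big(2\cosh(\theta/2)-N_\pi(p)\big),$$
where $N_\pi(p)$ is a nonnegative matrix indexed by $V/\mathbb Z^m$. Let $\psi_\pi(p)$ be $2\cosh(\theta/2)$ minus the spectral radius of $N_\pi(p)$.

Solving $L_\pi u=0$ in order of phases gives a time-one matrix $A(z)$ on functions with spatial character $z\in(\mathbb C^*)^m$. It has determinant $\pm1$. Up to an exponential factor, the determinant of the displayed matrix is $\det(e^\theta-A(e^k))$.

Suppose $N_\pi(0)$ is irreducible, and let $w(\theta)$ be the left Perron vector of $N_\pi(0,\theta)$. For a $\Gamma$-invariant $u$ of polynomial growth and $\theta>0$, summing over sites modulo $\Gamma$ gives
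$$\sum_{t\ge0}w_x(\theta)e^{-\theta(t+1/2)}L_\pi u=\psi_\pi(0,\theta)\sum_{t\ge0}w_x(\theta)e^{-\theta t}u+I_\theta(u),\tag{3.1}$$
where $I_\theta$ is a linear form in the initial values.

**Theorem 3.1** ([GG]). *Let $F:\mathbb R^n\to\mathbb R^n$ be monotone and commute with adding constants. Draw $i\to j$ if $F_i(Re_j)\to\infty$ as $R\to\infty$. If this graph is strongly connected, then $F(s)=s+\gamma$ for some vector $s$ and some constant $\gamma$.*

Apply this to $s\mapsto\log\max_\pi N_\pi(p)e^s$. We obtain $\varphi>0$ and a number $\rho(p)$ with $\max_\pi N_\pi(p)\varphi=\rho(p)\varphi$ coordinatewise. Therefore
$$\psi(p):=2\cosh(\theta/2)-\rho(p)=\min_\pi\psi_\pi(p),$$
and the minimum is attained at a *pure* weighting, one that selects a single monomial at each vertex.

### 3.2. The light cone is polyhedral

**Lemma 3.2.** *There is a finite arrangement of hyperplanes through the origin such that, on each chamber, $\psi$ does not change sign and has a nowhere dense zero set. Moreover, $\psi(0)=0$, and $\psi\ge0$ on an open cone containing $\pm dt$.*

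*Proof.* If $\psi(p)=0$, then $\varphi e^{p\cdot X^0}$ is a tropical solution, and it is a gauge of the corresponding face. Only finitely many faces occur. For each of them, let $Z\subset(\mathbb C^*)^{m+1}$ be the set of characters $(z,z_0)$ of $\Lambda$ that belong to nonzero complex gauges. This is an algebraic set defined over $\mathbb Q$. It lies in $\{\det(z_0-A(z))=0\}$ for any pure weighting of the face, and such an $A$ has entries in $\mathbb Z[z^{\pm1}]$.

Let $(z,z_0)\in Z$ with $z$ of finite order. The real and imaginary parts of a gauge are tropical solutions, so (2) gives $|z_0|=1$. The same holds for all Galois conjugates, and $z_0$ is an algebraic integer. By Kronecker's theorem it is a root of unity.

Thus torsion points are Zariski dense in every hypersurface component of $Z$. By [La], an irreducible subvariety of a torus with dense torsion points is a torsion translate of a subtorus. Hence $\{\psi=0\}$ lies in finitely many hyperplanes through $0$, together with a set of codimension at least two. This proves the first assertion.

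Since $|t_y-t-\frac12|<\frac12$, we have $\psi>0$ far out in a narrow cone around $\pm dt$. Since the recurrence is spanning,
$$\psi(p+Rk)\to-\infty\quad\text{as }R\to\infty,\qquad k\ne0.\tag{3.2}$$
So $\psi\geq 0$ on that cone, and chambers of both signs exist. The latter forces $\psi(0)=0$. ∎

### 3.3. Flows and blocks

A *flow* is a nonzero vector $w=(w_\mu)\ge0$, indexed by monomials modulo $\mathbb Z^m$, such that
$$w[s]:=\sum_\mu w_\mu Y_\mu(s)=0\quad\text{for all periodic }s.$$
We use the notation $w[g]$ whenever $Y(g)$ is periodic on the support of $w$.

As $\rho(0)=2$, flows exist, and some periodic $r>0$ has $Y(r)\le0$. By strict complementarity in linear programming, there are a periodic $r^*>0$ with $Y(r^*)\le0$ and a flow $w^*$ such that, for each $\mu$, exactly one of $w^*_\mu$ and $Y_\mu(r^*)$ is nonzero. Call $\mu$ *critical* if $w^*_\mu>0$. Every flow is supported on critical monomials.

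Write a flow as $w_\mu=w_x\pi_\mu$. Then $w_xr^*_x$ is a stationary measure of the Markov chain with transition probabilities $N_\pi(0)_{xy}r^*_y/2r^*_x$ on the support. So every flow is a sum of *irreducible* flows, whose supports are strongly connected modulo $\mathbb Z^m$.

The irreducible pieces of $w^*$ define the *blocks* $E_1,E_2,\dots$. We view each block as a recurrence that uses only critical monomials. Let $U_j\subset\mathbb R^m$ be the span of the displacements of closed walks in $E_j$.

For an irreducible flow, compute $\psi_\pi$ on its support. Then $\psi_\pi\ge\psi$ and $\psi_\pi(0)=0$. By Lemma 3.2 the differential of $\psi_\pi$ at $0$ vanishes, which says that
$$w[r^*X^0]=0.\tag{3.3}$$
A block carries a strictly positive flow, so its flows span the annihilator of $\{Y(s):s\text{ periodic}\}$. By (3.3), we can therefore add a periodic function to $X^0$ and obtain a map $X$ for which $r^*X$ is a gauge of the block. Thus **every block is of Hirota type**.

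Let $r$ be any positive multiple of $r^*$ on a block, and normalize flows by $\sum w_xr_x=1$. For a quadratic form $Q$ on $\mathbb R^{m+1}$, put
$$g_Q=\tfrac12\,r\,Q(X),\qquad C_w(Q)=-w[g_Q].$$
For a covector $p$ we abbreviate $C_w(p^2)$ to $C_w(p)$. Setting $d_{xy}=X(y,t_y)-\frac12(X(a)+X(a'))$, we have
$$C_w(p)=\frac{\theta^2}4-\frac12\sum_\mu w_\mu\sum_y\mu_yr_y\,(p\cdot d_{xy})^2.\tag{3.4}$$
For irreducible $w$, applying $L_\pi$ to $re^{p\cdot X}$ shows that $\psi_\pi(p)=C_w(p)+O(|p|^3)$.

**Lemma 3.3.**

(a) *Every flow has $C_w(dt)>0$.*

(b) *If $k$ vanishes on $U_j$, then $g_{k^2}$ is a gauge of $E_j$. Otherwise, $C_w(k)<0$ for the strictly positive flows on $E_j$, and $k$ is positive on some displacement in $E_j$.*

(c) *For each $k\ne0$, some $C_w$ is a product of two real linear forms, neither of which vanishes at $k$.*

*Proof.* (a) We may assume that $w$ is irreducible. Since $\psi_\pi(0,\theta)\ge0$, failure of (a) would give $\psi_\pi(0,\theta)=O(\theta^4)$. Apply (3.1), on the support of $w$, to a $\mathbb Z^m$-invariant tropical solution. The left side is nonnegative, and the sum on the right is $O(\theta^{-3})$. Hence $I_0\ge0$ for all initial data, so $I_0=0$. But at a vertex $x$ of the support with the smallest phase, the coefficient of $I_0$ is $w_x>0$.

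(b) If $k$ vanishes on $U_j$, then $k\cdot d_{xy}=h(y)-h(x)$ for a periodic $h$. The steps $d_{xy}$ have mean zero from every vertex, so $h$ is harmonic for the Markov chain and hence constant. Thus all $k\cdot d_{xy}$ vanish, and $g_{k^2}$ is a gauge.

Otherwise some $k\cdot d_{xy}$ is nonzero, and (3.4) gives $C_w(k)<0$. The stationary measure on arrows has mean displacement zero, and it is a positive combination of cycles that may be chosen to include any given cycle. So $k$ takes both signs on displacements.

(c) By (3.2), a generic line in the direction $k$ through a positive chamber crosses a wall into a negative chamber. This wall spans a hyperplane $\{n=0\}$ with $n(k)\ne0$, and $\psi$ vanishes on the wall.

Near $0$, the function $\psi$ is the minimum of finitely many analytic functions $\psi_\pi$ belonging to irreducible flows. One of them must vanish on the hyperplane, so $C_w=nn'$ for some flow.

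If $C_w$ vanished on $\{\theta=0\}$, then by (3.4) and (a) it would be a nonzero multiple of $\theta^2$, contrary to $n(k)\neq0$. So $nn'$ is nonzero and nonpositive on $\{\theta=0\}$. Its two factors are therefore proportional there, and $n'(k)\ne0$. ∎

Apply Theorem 3.1 to a block $E_j$, in the coordinates $s_x/r_x$. For each $Q$ it gives a periodic $s$ and a number $\gamma_j(Q)$ with
$$\sum_\mu c_\mu e^{Y_\mu(g_Q+s)}=e^{\gamma_j(Q)r_x}\quad\text{on }E_j.\tag{3.5}$$
Jensen's inequality, which is an equality when $\pi_\mu$ is proportional to the summands, gives
$$\gamma_j(Q)=\max_w\Big(-C_w(Q)+\sum_\mu w_\mu\log(c_\mu/\pi_\mu)\Big).\tag{3.6}$$
The maximum is over the compact set of normalized flows on $E_j$, and the last sum is bounded. In particular, $\gamma_j$ is continuous.

### 3.4. The proof of Theorem 2.5

**Lemma 3.4.** *Let $J$ be a nonempty union of blocks. By deleting noncritical monomials, one can obtain an admissible recurrence with the following properties.*

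(i) *Only critical monomials remain at the vertices of $J$, and every vertex has a path to $J$.*

(ii) *For each $E_i\subset J$ there are periodic functions $r^i\ge0$ and $s^i$ such that $r^i$ and the coordinates of $r^iX^0+s^i$ are gauges. Here $r^i=r^*$ on $E_i$, $r^i=0$ on $J\setminus E_i$, and $r=\sum_i r^i$ is positive.*

*Proof.* We repeat the following step. Suppose that all critical monomials are present and that every vertex has a path to $J$. For a strictly positive weighting, the submatrix $N'$ of $N_\pi(0)$ outside $J$ then has spectral radius less than $2$, so $(2-N')^{-1}\ge0$.

Let $g$ be such that $Y(g)$ is periodic, $Y(g)\le0$ and $w^*[g]=0$. By the preceding remark, the periodic $s\le0$ that vanish on $J$ and satisfy $Y(g+s)\le0$ form a compact set. Replace $g$ by $g+s$ with $\sum s_x$ minimal. The critical monomials remain tight.

Let $U$ be the set of vertices with no path to $J$ through tight monomials. Suppose that some periodic $h>0$ has $Y_\mu(h)=0$ for all tight $\mu$. Then subtracting a small multiple of $h$ on $U$ preserves $Y(g)\le0$, so minimality forces $U=\emptyset$. Thus $g$ is a tropical solution. We pass to its face, in which $g$ is a gauge and every vertex still has a path to $J$.

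Apply this step first to $r^*$. The result $r$ is positive, because every vertex has a path to $J$, and it serves as $h$ in this and all later steps. Noncritical monomials at $J$ do not become tight, so (i) holds.

Next apply the step to the function equal to $0$ on $J\setminus E_i$ and to $r$ elsewhere. This gives $r^i$. Since $(2-N')^{-1}\ge0$, we have $r^i\ge0$ and $\sum r^i=r$.

On every block, $r^i$ is harmonic and hence a multiple of $r^*$. By (3.3), all flows annihilate $Y(r^iX^0)$. For each coordinate, Farkas' lemma therefore provides a periodic correction with $Y\le0$. Applying the step to these functions gives (ii). ∎

Taking $J=E_j$ and restricting shows that every block is admissible.

**Lemma 3.5.** *Consider an exchange recurrence with finitely many vertices and coefficients $c_\mu e^{\sigma y_\mu}$, $\sigma\in\mathbb R$. Suppose that its real solutions are jointly convex in $\sigma$ and the initial values, and are $O(t^2)$-Lipschitz in the initial values. Suppose that for $\sigma=0$ there is a time-independent real solution whose weighting $\pi_\mu=c_\mu e^{Y_\mu}$ gives $N_\pi(0)$ spectral radius less than $2$. Then a time-independent real solution exists for every $\sigma$.*

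*Proof.* Continue the solution analytically, as $s(\sigma)$, for as long as the spectral radius stays below $2$. Let $A(\sigma)$ be the linearized time-one map. Its eigenvalues have modulus one. We claim that they are constant.

Suppose not. Choose $\sigma_0$ near which the Jordan type is constant and at which some eigenvalue $\lambda$ has nonzero derivative. Let $d$ be the size of the largest Jordan block for $\lambda$. Choose $\varphi$ so that $A(\sigma_0)^n\varphi$ equals $\lambda^n$ times a polynomial in $n$ of degree $d-1$. Then $\partial_\sigma(A^n)\varphi$ is an exponential polynomial in which $n^d\lambda^n$ has a nonzero coefficient. Hence
$$\sum_{n\ge0}e^{-\theta n}|\partial_\sigma(A^n)\varphi|\gtrsim\theta^{-d-1}\qquad(\theta\downarrow0).\tag{3.7}$$

Let $H$ be the Hessian of $u(a)$ at $(s(\sigma_0),\sigma_0)$, viewed as a positive semidefinite Hermitian form. For a tangent vector $\zeta$, the function $H(\zeta,\zeta)$ vanishes at the initial sites. Differentiating the recurrence twice shows that $L_\pi H(\zeta,\zeta)$ is the $\pi$-variance of the first variation of $\sigma y_\mu+Y_\mu(u)$.

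This variance is $O(t^{2d-2})$ for $\zeta_1=(\varphi,0)$, and it is $O(1)$ for $\zeta_2=(s'(\sigma_0),1)$. The matrix $2\cosh(\theta/2)-N_\pi(0,\theta)$ is invertible at $\theta=0$. Taking Laplace transforms, we get
$$\sum_{t\ge0} e^{-\theta t}H(\zeta_1,\zeta_1)\lesssim\theta^{1-2d},\qquad\sum_{t\ge0} e^{-\theta t}H(\zeta_2,\zeta_2)\lesssim\theta^{-1}.$$
The values of $H(\zeta_1,\zeta_2)$ are the entries of $\partial_\sigma(A^n)\varphi$. By the Cauchy–Schwarz inequality, the sum in (3.7) is $O(\theta^{-d})$. This contradiction proves the claim.

Thus $\det(2-N_\pi(0))=\det(1-A)$ is a nonzero constant. The spectral radius cannot reach $2$, and $s'=(2-N_\pi(0))^{-1}\mathbb Ey$ stays bounded. So $s(\sigma)$ continues to all of $\mathbb R$. ∎

*Proof of Theorem 2.5.* By Lemma 3.3(b), it suffices to find a block with $U_j=\mathbb R^m$. Number the blocks so that $\dim U_1$ is maximal, and suppose that some $k\ne0$ vanishes on $U_1$. Let $J$ be the union of the blocks $E_i$ such that $k$ does not vanish on $U_i$. It is nonempty by Lemma 3.3(b),(c).

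Pass to the recurrence of Lemma 3.4, and use its function $r$ to define $g_Q$ and $\gamma_j$. Writing $Q(\cdot,\cdot)$ for the polarization of $Q$, put
$$F^i_Q=\tfrac12r^iQ(X^0)+Q(X^0,s^i).$$
Translations change $F^i_Q$ by gauges, so $Y(F^i_Q)$ is periodic. On $E_j$ we have $r^i=\lambda_{ij}r$ with $\lambda_{ij}\ge0$ and $\sum_i\lambda_{ij}=1$. There, $F^i_Q$ equals $\lambda_{ij}g_Q$ up to a gauge and a periodic function.

By (3.6) and Lemma 3.3(a), we can choose $K$ so large that $\gamma_j(K\,dt^2)<0$ for all $j$. For $E_i\subset J$, Lemma 3.3(b) gives $R_i$ such that $Q_i=K\,dt^2+R_ik^2$ satisfies $\gamma_i(Q_i)=0$. Put $F=\sum_iF^i_{Q_i}$. Blocks outside $J$ are unaffected by $k^2$. So by (3.5) there is a periodic $s$ for which the critical terms of
$$\sum_\mu c_\mu e^{Y_\mu(F+s)}\tag{3.8}$$
add up to $1$ on $J$ and to less than $1$ elsewhere.

The function $r^*-r$ vanishes on $J$, and $Y(r^*-r)$ is zero on critical monomials and negative on the others. Adding a large multiple of it to $s$ makes (3.8) at most $1$ everywhere. Now lower $s$ outside $J$ so as to minimize $\sum s_x$ subject to these inequalities. The minimum exists as in Lemma 3.4, and it makes $F+s$ a real solution. Twist by this solution, so that $u=0$ is a real solution.

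Choose $i$ with $\lambda_{i1}>0$. Since $U_i\not\subset U_1$ and $\dim U_i\le\dim U_1$, some $k'$ vanishes on $U_i$ but not on $U_1$. By Lemma 3.3(b), we can add a periodic function to $F^i_{k'^2}$ so that the result $F'$ has $y:=Y(F')=0$ on $J$.

Twist by $\sigma F'$, set $u=0$ on $J$, and consider $\mathbb Z^m$-invariant data outside $J$. The solutions are jointly convex in $\sigma$ and the data, since twisting amounts to translating the initial values by $\sigma F'$. Every vertex has a path to $J$, so Lemma 3.5 applies and gives a time-independent solution for every $\sigma$.

Each term of the recurrence is at most $1$ on such a solution. Pairing the logarithms of the terms with a strictly positive flow $w$ on $E_1$ gives
$$\sum_\mu w_\mu(\log c_\mu+\sigma y_\mu)\le0\quad\text{for all }\sigma.$$
This is impossible, since $\sum w_\mu y_\mu=-\lambda_{i1}C_w(k')>0$. ∎

## 4. Small oscillations

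From now on the recurrence is admissible, spanning and of Hirota type, so it is a single block.

### 4.1. Constant solutions

By (3.6), $\gamma(K\,dt^2)=0$ for some $K$. After twisting, we may assume that the coefficients form a weighting $\pi$. The recurrence becomes
$$\mathbb E\,e^{Y(u)}=1.\tag{4.1}$$
Let $w$ be the normalized flow with weighting $\pi$, and put $q=C_w$. By Lemma 3.3(a),(b), $q$ is a quadratic form of signature $(1,m)$ on covectors. We now write covectors as $\kappa=(k,\omega)$, call $\kappa$ *null* if $q(\kappa)=0$, and put $q_\omega=\partial q/\partial\omega$.

As $s$ runs over periodic functions, $\mathbb EY(s)$ runs over $w^\perp$. So there is a unique periodic vector $\beta(Q)=Y(g_Q+s)$ with
$$\mathbb E\beta(Q)=-q(Q)\,r.$$
Define a positive semidefinite bilinear form by
$$B(Q,Q')=w\cdot\mathbb E\big(\beta(Q)\beta(Q')\big).$$

Let $\dot Q$ satisfy $q(\dot Q)=0$. The implicit function theorem gives an analytic curve of solutions of (4.1) of the form $g_Q+s$, with $Y=\sigma\beta(\dot Q)+O(\sigma^2)$. Twisting by them gives admissible recurrences with weightings $\pi^\sigma$ and forms $q^\sigma$. Differentiating $q^\sigma(\kappa)=-\sum w^\sigma_\mu\beta_\mu(\kappa^2)$ gives
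$$\partial_\sigma q^\sigma(\kappa)\big|_{\sigma=0}=-B(\dot Q,\kappa^2)\quad\text{for null }\kappa.\tag{4.2}$$

### 4.2. Stability

Fix $\Gamma$. Let $W$ be the space of $\Gamma$-invariant initial data modulo gauges, with a Euclidean norm, and let $T:W\to W$ be the time-one map of (4.1). By admissibility,
$$|T^nv-T^nv'|\le Cn^2|v-v'|\qquad(n\ne0).\tag{4.3}$$
The constant depends only on the Newton polytopes, so it is uniform in $\sigma$. The time-one map has Jacobian $\pm1$, and its eigenvalues on gauges have modulus one. Hence $T$ preserves volume.

**Lemma 4.1.** *For small $v$ and all $n\in\mathbb Z$, we have $|T^nv|\le C|v|^{1/2}$.*

*Proof.* Let $u$ be the solution with initial data $v$. Put $h(x)=\min(x,x^2)$. Then
$$L_\pi u=\mathbb E(e^Y-1-Y)\gtrsim h(|Y|).$$
For small $\theta>0$, let $D_\theta(v)$ be $\theta$ times the left side of (3.1). It is a function on $W$.

Subtract from $u$ its linearization at $v=0$. The remainder is nonnegative, convex in $v$, zero at the initial sites, and $O(t^2|v|)$. Also $\psi_\pi(0,\theta)\asymp\theta^2$. So (3.1) shows that
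$$D_\theta\text{ is convex},\qquad D_\theta(v)\le C|v|.\tag{4.4}$$

Let $G_n$ be the space of initial values of $\Gamma$-invariant functions with $Y=0$ for $0\le t<n$. These spaces decrease, and they stabilize at some $n_0$. The linearized time-one map sends $G_{n_0}$ into itself, hence onto itself, so $G_{n_0}$ consists of gauges. By linear algebra, $|v|\lesssim\sum_{0\le t<n_0}|Y(u)|$. Therefore
$$D_\theta(v)\gtrsim\theta\sum_{0\le n\le1/\theta}h(|T^nv|),\qquad D_\theta(T^nv)\le3D_\theta(v)\quad(0\le n\le1/\theta).\tag{4.5}$$

Consider the convex body $\Omega=\{D_\theta\le\varepsilon\}$, and let $R=\max_\Omega|v|$. For $0\le n\le1/\theta$, convexity gives $T^n\Omega\subset3\Omega$. Since $\Omega$ is convex and contains both $0$ and a point of norm $R$, there is $c=c(\dim W)>0$ such that $3\Omega\cap\{|v|\le cR\}$ has at most half the volume of $\Omega$. As $T$ preserves volume, $|T^nv|\ge cR$ on at least half of $\Omega$.

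Averaging the first inequality of (4.5) over $\Omega$ now gives $\varepsilon\gtrsim h(R)$. In other words, $h(|v|)\lesssim D_\theta(v)$ uniformly in $\theta$. For small $\theta\le1/n$, we conclude that
$$h(|T^nv|)\lesssim D_\theta(T^nv)\le 3D_\theta(v)\lesssim|v|.$$
For negative $n$, reverse time. ∎

### 4.3. Long waves

Let $\kappa$ range over a compact set and let $\eta$ be small. For a scalar $\alpha$ and a periodic $s$ in a fixed complement of $r$, write
$$Y\big((s-\alpha r/\eta^2)e^{i\eta\kappa\cdot X}\big)=e^{i\eta\kappa\cdot X}\,\mathsf Y_{\eta,\kappa}(\alpha,s).$$
Since $r$ and $rX$ are gauges, $\mathsf Y_{\eta,\kappa}$ extends analytically to $\eta=0$, where its value is $Y(\alpha g_{\kappa^2}+s)$. So there are a unique vector $\beta_\eta(\kappa)=\mathsf Y_{\eta,\kappa}(1,s)$ and a unique scalar $q_\eta(\kappa)$ with
$$\mathbb E\beta_\eta(\kappa)=-q_\eta(\kappa)\,r.$$
They are analytic, with $\beta_0(\kappa)=\beta(\kappa^2)$ and $q_0=q$.

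The determinant of $\mathbb E\mathsf Y_{\eta,\kappa}$ is $q_\eta(\kappa)$ times a nonvanishing factor. Thus the linearized recurrence has a solution of frequency $\eta\kappa$ exactly when $q_\eta(\kappa)=0$.

Near a nonzero null covector, this equation has a simple root $\omega=\omega_\eta(k)$. The root is real: by (2), the eigenvalues of $A(z)$ have modulus one for $z$ of finite order, and hence for all unitary $z$. All of this depends analytically on $\sigma$.

## 5. Resonance

Suppose for contradiction that $m\ge3$.

### 5.1. Choosing four waves

Given quadratic forms $Q_1,Q_2,Q_3$, put $\beta_i=\beta(Q_i)$. Let $R_{ij}$ be the vector of the form $Y(s)$, with $s$ periodic, that satisfies $\mathbb ER_{ij}=B(Q_i,Q_j)r-\mathbb E(\beta_i\beta_j)$. Define a symmetric trilinear form by
$$S(Q_1,Q_2,Q_3)=w\cdot\mathbb E(\beta_1\beta_2\beta_3+R_{12}\beta_3+R_{13}\beta_2+R_{23}\beta_1),$$
and define the *amplitude*
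$$\mathcal A(p_1,p_2,p_3)=S(p_1^2,p_2^2,p_3^2)+\sum_{\rm cyclic}\frac{B(p_1^2,p_2^2)\,B\big((p_1+p_2)^2,p_3^2\big)}{q(p_1+p_2)}.$$
For $\dot Q\in\ker q$ and nonzero null $\kappa$, put $\chi(\kappa)=B(\dot Q,\kappa^2)/q_\omega(\kappa)$. By (4.2), this is the $\sigma$-derivative of the frequency.

**Lemma 5.1.** *There are $\dot Q\in\ker q$ and nonzero null covectors with $\kappa_1+\kappa_2=\kappa_3+\kappa_4$ such that:*

(a) *$\beta(\kappa_j^2)\ne0$ for all $j$;*

(b) *$q(\kappa_1,\kappa_3)$ and $q(\kappa_2,\kappa_3)$ are linearly independent over $\mathbb Q$;*

(c) *$\chi(\kappa_1)+\chi(\kappa_2)\ne\chi(\kappa_3)+\chi(\kappa_4)$;*

(d) $\dfrac{\mathcal A(\kappa_1,\kappa_2,-\kappa_4)}{q_\omega(\kappa_3)}\cdot\dfrac{\mathcal A(\kappa_1,\kappa_2,-\kappa_3)}{q_\omega(\kappa_4)}>0$.

*Proof.* *Step 1: nonlinearity.* The hyperplane $H=\{q_\omega=0\}$ is $q$-orthogonal to $dt$, so $q|_H$ is definite of rank $m\ge3$. Its complex null cone is irreducible and spans $H_{\mathbb C}$.

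Suppose that $\beta(\kappa^2)$ vanishes on this cone. Then so does every form $C_{w'}(\kappa)=-\sum w'_\mu\beta_\mu(\kappa^2)$. In Lemma 3.3(c), one of the two factors must then be proportional to $q_\omega$. So the linear form $q_\omega$ vanishes at no $k\neq0$, which is absurd.

Hence some complex null $\kappa_0\in H_{\mathbb C}$ has $B(\bar\kappa_0^2,\kappa_0^2)>0$. Take $\dot Q$ to be the real or imaginary part of $\kappa_0^2$, chosen so that $B(\dot Q,\kappa_0^2)\ne0$. The real null cone is Zariski dense in the complex one, so we also have $B(\kappa^2,\kappa^2)>0$ for generic real null $\kappa$.

*Step 2: a limit.* Let $\kappa_1,\kappa_2$ be nonparallel null covectors with $q_\omega>0$. Let $\Pi$ be their $q$-orthogonal complement, which is a definite subspace of dimension $m-1\ge2$. The triples $(\kappa_1,\kappa_2,e)$ with $e\in\Pi\setminus\{0\}$ form a connected analytic manifold.

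The small $\delta$ for which $\kappa_3=\kappa_1+\delta$ and $\kappa_4=\kappa_2-\delta$ are null form a manifold with tangent space $\Pi$ at $0$. As $\delta\to0$ in the direction $e$, the two amplitudes in (d) tend to
$$N_1=c_1+\frac{B(\kappa_2^2,\kappa_2^2)B(e^2,\kappa_1^2)}{q(e)},\qquad N_2=c_2+\frac{B(\kappa_1^2,\kappa_1^2)B(e^2,\kappa_2^2)}{q(e)},$$
where $c_1,c_2$ do not depend on $e$. To first order, the difference in (c) is governed by $N_3=(d\chi_{\kappa_1}-d\chi_{\kappa_2})(e)$. We show that none of the analytic functions $N_1,N_2,N_3$ vanishes identically.

Suppose $N_1\equiv0$. Then $B(e^2,\kappa_1^2)/q(e)$ is constant on each $\Pi$. As $\kappa_2$ varies, $\Pi$ runs over all complements of $\kappa_1$ in $\kappa_1^\perp$. Choose independent $e,e'\in\Pi$; this uses $m\ge3$. For every real $R$, the vectors $e+R\kappa_1$ and $e'$ lie in a common complement, and $q(e+R\kappa_1)=q(e)$. So $B((e+R\kappa_1)^2,\kappa_1^2)$ is independent of $R$. This forces $B(\kappa_1^2,\kappa_1^2)=0$, contrary to Step 1. The same argument applies to $N_2$.

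Suppose $N_3\equiv0$. Regard $\omega$ and $\chi$ as functions of $k$ on the half-cone $q_\omega>0$. Then $\nabla\chi(k_1)-\nabla\chi(k_2)$ is always a multiple of $\nabla\omega(k_1)-\nabla\omega(k_2)$. The points $\nabla\omega(k)$ form an ellipsoid, so no three of them are collinear, and the multiplier must be constant. By homogeneity, $\chi$ is then the restriction of a linear form. So $B(\dot Q,\kappa^2)$ is divisible by $q_\omega(\kappa)$ on the complex null cone, contrary to the choice of $\dot Q$.

*Step 3: the sign.* Choose a triple with $N_1N_2N_3\ne0$ and with $\beta(\kappa_1^2),\beta(\kappa_2^2)\ne0$. Replacing $\kappa_2$ by $-\kappa_2$ leaves $\Pi$ and $N_1,N_2,N_3$ unchanged and reverses the sign of $q_\omega(\kappa_4)$. So for one of the two signs, (a), (c) and (d) hold for all small nonzero $\delta$ on a curve tangent to $e$. Along this curve,
$$\frac{q(\kappa_1,\kappa_3)}{q(\kappa_2,\kappa_3)}=-\frac{q(\delta)}{2q(\kappa_2,\kappa_3)}$$
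tends continuously to $0$ through nonzero values. It therefore takes irrational values, which gives (b). ∎

### 5.2. A normal form

Call two vectors in $\mathbb Z^4$ *equivalent* if they differ by a multiple of $(1,1,-1,-1)$. For $\nu\in\mathbb Z^4$ with $\nu_4=0$,
$$\tfrac12\,q\Big(\sum\nu_j\kappa_j\Big)=\nu_1(\nu_2+\nu_3)\,q(\kappa_1,\kappa_3)+\nu_2(\nu_1+\nu_3)\,q(\kappa_2,\kappa_3).$$
By (b), the covector $\sum\nu_j\kappa_j$ is null only if $\nu$ is equivalent to a multiple of a basis vector $e_j$. In particular, no two of the $\kappa_j$ are parallel.

Now let $(k_1,\dots,k_4,\sigma)$ vary in a small neighborhood of the point given by Lemma 5.1 and $\sigma=0$, subject to $k_1+k_2=k_3+k_4$. Put $\omega_j=\omega^\sigma_\eta(k_j)$ and $\kappa_j=(k_j,\omega_j)$. For small $\eta$, the equation
$$\Delta:=\omega_1+\omega_2-\omega_3-\omega_4=0$$
defines $\sigma$ as an analytic function of the $k_j$, by (c). The resulting hypersurface projects submersively to each pair $(k_j,\sigma)$, because the gradients $\nabla\omega$ at nonparallel null covectors are distinct.

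For $n\ge2$ and small $\eta\neq0$, the function $q^\sigma_\eta(n\kappa_j)$ of $(k_j,\sigma)$ is not identically zero. To see this, take $\sigma=0$ and choose $k$ so that the coordinates of $(k,\omega_0(k))$ are independent over $\mathbb Q$. Vanishing at $k$ means that $\omega_{n\eta}(k)=\omega_\eta(k)$. If this held along a sequence $\eta\to0$, then $\omega_\eta(k)$ would be constant in $\eta$. The nonzero Laurent polynomial $\det(z_0-A(z))$ would then vanish on a dense one-parameter subgroup of the compact torus, which is impossible.

We may therefore fix a small $\eta>0$ and a point $(k_1,\dots,k_4,\sigma_0)$ such that:

- $\Delta=0$, and every $\eta k_j$ lies in $2\pi\mathbb Q^m$;
- $q^{\sigma_0}_\eta(\sum\nu_j\kappa_j)\ne0$ whenever $|\nu|_1\le50$ and $\nu$ is not equivalent to $0$ or to some $\pm e_j$.

Choose $\Gamma$ so that the four waves are $\Gamma$-invariant. By (a), they and their conjugates give eight independent eigenvectors of $DT(0)$ in $W_{\mathbb C}$. Each eigenvalue is simple within its spatial character. For the trivial character, $1$ is not an eigenvalue on $W$. Indeed, $\psi_\pi(0,\theta)$ has a double zero, which is accounted for by the gauges $r$ and $r\tau$, where $\tau$ is the last coordinate of $X$.

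These are the nonresonance conditions for the Poincaré–Dulac procedure, carried out equivariantly under $\mathbb Z^m/\Gamma$. Solving the homological equations degree by degree, we obtain maps $\Phi:\mathbb C^4\to W$ and $G:\mathbb C^4\to\mathbb C^4$, polynomial in $z,\bar z$ and smooth in $\sigma$ near $\sigma_0$. The map $\Phi$ is an immersion at $0$, and
$$T\circ\Phi=\Phi\circ G+O(|z|^{51}).\tag{5.1}$$
A monomial $z^{\nu'}\bar z^{\nu''}$ occurs in $G_j$ only if $\nu'-\nu''$ is equivalent to $e_j$. Thus
$$G_j=e^{i\eta\omega_j}\Big(z_j+z_j\sum_l\alpha_{jl}|z_l|^2+b_jZ_j+O(|z|^5)\Big),\tag{5.2}$$
where $(Z_1,\dots,Z_4)=(z_3z_4\bar z_2,\ z_3z_4\bar z_1,\ z_1z_2\bar z_4,\ z_1z_2\bar z_3)$. We normalize the $j$-th eigenvector by $Y=e^{i\eta\kappa_j\cdot X}\beta_\eta(\kappa_j)$.

**Lemma 5.2.** *If the neighborhood and $\eta$ are small enough, then $\operatorname{Re}(b_3\bar b_4)>0$ at $\sigma_0$.*

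*Proof.* Expand $Y$ for the solution with initial data $\Phi(z)$ in powers of $z$ and $\bar z$. Label $z_1,z_2,\bar z_4$ by $1,2,3$. Put $(p_1,p_2,p_3)=(\kappa_1,\kappa_2,-\kappa_4)$ and $y_i=\beta_\eta(p_i)$.

We use the following observation. If $u$ is $\Gamma$-invariant, $Y(u)$ is a pure exponential of frequency $\eta\kappa$, and no gauge has this frequency, then the coefficient of $Y(u)$ lies in the image of $\mathsf Y_{\eta,\kappa}$. Indeed, $u$ and the $\Gamma$-invariant gauges span a finite-dimensional $\Lambda$-module, and we may project to the eigenspace.

By (4.1), the quadratic coefficients $y_{ij}$ lie in the image of $\mathsf Y_{\eta,p_i+p_j}$ and satisfy $\mathbb Ey_{ij}=-\mathbb E(y_iy_j)$. In the limit $\eta,\sigma\to0$, this gives
$$y_{ij}\to R_{ij}+\frac{B(p_i^2,p_j^2)}{q(p_i+p_j)}\,\beta\big((p_i+p_j)^2\big).$$
Hence $F=\mathbb E(y_1y_2y_3+y_{12}y_3+y_{13}y_2+y_{23}y_1)$ satisfies $w\cdot F\to\mathcal A(\kappa_1,\kappa_2,-\kappa_4)$.

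By (5.2), the coefficient of $z_1z_2\bar z_4$ is $e^{i\eta\kappa_3\cdot X}\big(b_3\tau\beta_\eta(\kappa_3)+\text{periodic}\big)$. By the observation, it equals
$$\frac{b_3}{i\eta}\,\partial_\omega\big(e^{i\eta\kappa\cdot X}\beta_\eta(\kappa)\big)\Big|_{\kappa_3}+e^{i\eta\kappa_3\cdot X}\,\mathsf Y_{\eta,\kappa_3}(\alpha,s)$$
for some $(\alpha,s)$. So the cubic part of (4.1) reads
$$-\frac{b_3}{i\eta}\,\partial_\omega q_\eta(\kappa_3)\,r+\mathbb E\mathsf Y_{\eta,\kappa_3}(\alpha,s)+F=0.$$
Pair this with the left null vector of $\mathbb E\mathsf Y_{\eta,\kappa_3}$, normalized to equal $1$ on $r$. That vector tends to $w$, so
$$\frac{b_3}{i\eta}\to\frac{\mathcal A(\kappa_1,\kappa_2,-\kappa_4)}{q_\omega(\kappa_3)}.$$
The same holds with $3$ and $4$ exchanged. The claim now follows from Lemma 5.1(d). ∎

### 5.3. The proof of Theorem 2.3

By Theorem 2.5, it suffices to reach a contradiction in the setting above. We use a consequence of (4.3): a sequence with $|v_{j+1}-Tv_j|\le\varepsilon$ for $j<n$ stays within $Cn^3\varepsilon$ of the orbit of $v_0$. Let $\xi>0$ be small.

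*Step 1: $\operatorname{Re}\alpha_{jj}=0$ at $\sigma_0$.* The $z_j$-axis is $G$-invariant. If $\operatorname{Re}\alpha_{jj}\ne0$, then an orbit on this axis passes between $|z_j|\asymp\xi^3$ and $|z_j|\asymp\xi$ in $O(\xi^{-6})$ steps. By (5.1), an orbit of $T$ follows its image to within $O(\xi^{33})$. This contradicts Lemma 4.1.

*Step 2: a bound on tangent vectors.* Let $z(n)$, $0\le n\le\xi^{-3}$, be an orbit of $G$ of size $O(\xi)$. Let $\zeta(n)$ solve the variational equation along it, with $|\zeta(0)|=1$. We claim that
$$\xi^7<|\zeta(n)|<\xi^{-7}.\tag{5.3}$$
Up to the first time this fails, both $\Phi(z)$ and $\Phi(z+\xi^{31}\zeta)$ are orbits of $T$ with an error of $O(\xi^{48})$ per step. True orbits follow them to within $O(\xi^{39})$. The distance between these true orbits is therefore comparable to $\xi^{31}|\zeta(n)|$. Applying (4.3) in both time directions gives $\xi^6\lesssim|\zeta(n)|\lesssim\xi^{-6}$, so (5.3) cannot fail.

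*Step 3: $\operatorname{Re}\alpha_{12}=\operatorname{Re}\alpha_{21}=0$ at $\sigma_0$.* By Step 1, the orbit of $(\xi,0,0,0)$ has $|z_1|=\xi(1+o(1))$ for $n\le\xi^{-3}$. At each step, $|\zeta_2|$ is multiplied by $1+\xi^2\operatorname{Re}\alpha_{21}+o(\xi^2)$. So (5.3) forces $\operatorname{Re}\alpha_{21}=0$. The case of $\alpha_{12}$ is symmetric.

*Step 4: instability.* Let $\sigma=\sigma_0+O(\xi^2)$, and take the orbit of $(\xi,\xi,0,0)$. It stays in $\{z_3=z_4=0\}$. By Steps 1 and 3, both $|z_1|$ and $|z_2|$ equal $\xi(1+o(1))$ for $n\le\xi^{-3}$. Consider the transverse variation in the coordinates
$$\zeta'=\big(\zeta_3,\ \bar\zeta_4\,z_1z_2/|z_1z_2|\big).$$

By (5.2), the arguments of the two diagonal entries of its one-step matrix differ by $\eta\Delta(\sigma)+c\,\xi^2+o(\xi^2)$, for a real constant $c$. Since $\partial_\sigma\Delta\ne0$, we can choose $\sigma$ so that $\eta\Delta(\sigma)=-c\,\xi^2$. Up to a scalar of modulus one, the one-step matrix is then
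$$1+\xi^2M+o(\xi^2),\qquad M=\begin{pmatrix}d_3&b_3\\ \bar b_4&d_4\end{pmatrix},\quad d_3,d_4\in\mathbb R.$$
The eigenvalues of $M$ are
$$\tfrac12(d_3+d_4)\pm\sqrt{\tfrac14(d_3-d_4)^2+b_3\bar b_4}.$$
By Lemma 5.2, their real parts are distinct.

If the larger real part is positive, then vectors in an invariant cone around its eigenvector grow by a factor of at least $e^{c'/\xi}$ in $\xi^{-3}$ steps, for some $c'>0$. Otherwise $\operatorname{tr}M<0$. In that case the determinant of the product decays, and some unit vector shrinks by such a factor.

Both alternatives contradict (5.3) for small $\xi$. Hence $m\le2$. ∎
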